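\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\ind}{\perp}
\newcommand{\nind}{\not\perp}

\title{Grids, trees and growth rates of stable $\omega$-categorical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E18, 03C15 (primary), 03C45, 05A16 (secondary)}

\begin{document}

\begin{abstract}
Braunfeld proved that a stable $\omega$-categorical structure has subexponentially many orbits on $n$-sets if it is monadically stable, and more than $\lfloor n/4\rfloor!$ otherwise. We give a short proof from the Ryll-Nardzewski theorem and the basic rules of forking. It uses neither the Baldwin--Shelah characterization of monadic stability nor Lachlan's classification. We show directly that such a structure either defines a grid or is a reduct of a coloured tree of finite height, and both the growth rate and monadic stability can be read off from this alternative.
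\end{abstract}

\maketitle

\section{Introduction}

The \emph{growth rate} of a countable $\omega$-categorical structure $M$ is the function $f_M(n)$ giving the number of orbits of $\Aut(M)$ on $n$-element subsets. A recurring theme since the work of Cameron and Macpherson (see \cite{Cam}) is that whole ranges of asymptotic behaviour are never attained by such functions. Braunfeld found a particularly wide gap for stable structures. It is governed by whether $M$ is \emph{monadically stable}, that is, whether all expansions of models of $\Th(M)$ by unary predicates are stable. Call a function \emph{slower than exponential} if, for each $c>1$, it is eventually less than $c^n$.

\begin{theorem}[{\cite[Theorem 1.1]{Br}}]\label{thm:intro}
Every stable $\omega$-categorical structure $M$ falls under exactly one of two cases.
\begin{enumerate}
\item $M$ is monadically stable and $f_M(n)$ is slower than exponential.
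\item $M$ is not monadically stable and $f_M(n)>\lfloor n/4\rfloor!$ for all large $n$. In particular, $f_M(n)$ eventually exceeds every exponential.
\end{enumerate}
\end{theorem}

Together with work of Simon \cite{Sim}, this settled Macpherson's conjecture on the growth rates of primitive groups.

The proof in \cite{Br} draws on two structure theories. Case (ii) uses the theorem of Baldwin and Shelah \cite{BS} that a stable theory which is not monadically stable codes a pairing function on singletons, followed by an enumeration of bipartite graphs \cite{CPS}. Case (i) uses Lachlan's classification \cite{Lach} of the $\omega$-categorical monadically stable structures, which itself builds on \cite{BS}. Later work has simplified the counting. Bodor \cite{Bod} recast the classification in terms of direct products, wreath products and finite index supergroups. Bodor, Braunfeld and Hanson \cite[\S 3.2]{BBH} gave a direct count of tuples that can replace the graph enumeration. These treatments still take the two structure theories as input.

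Our proof needs neither, for two reasons. First, we divide into cases according to whether $M$ has a \emph{grid} (Definition~\ref{def:grid}), and obtain monadic stability or its failure as a conclusion. The grid may be indexed by tuples, so no reduction to singletons is needed. Second, an upper bound on $f_M(n)$ requires only a large subgroup of $\Aut(M)$, and not a description of the whole group. When there is no grid, we repeatedly partition $M$ into forking classes. The process stops because there are finitely many $2$-types, and stationarity then shows that $M$ is a reduct of the resulting tree with finitely many colours added (Theorem~\ref{thm:tree}). This replaces Lachlan's loose unions and $\omega$-stretches, along with the finite index and splitting statements about them.

Several ingredients are borrowed, although we prove all of them. Lemmas~\ref{lem:dich} and~\ref{lem:classes} go back to \cite[Lemma 4.2.6]{BS}. We use the formulation with two tuples and a point from \cite{Sh,BL}, recently extended to forking in monadically NIP theories \cite{Ch,Las}. Iterating the partition into forking classes is the idea behind the tree decompositions of \cite{BS}, and a canonical decomposition in the $\omega$-categorical case is due to Lachlan. The statement of Theorem~\ref{thm:tree} can also be deduced from \cite{Lach,Bod} and \cite{BS}; what is offered here is its direct proof. Lemma~\ref{lem:treecount} is a standard generating function estimate (compare \cite[3.7, 3.8]{Cam}), and the count in Lemma~\ref{lem:grid} is that of \cite{BBH}. We do not reprove the finer asymptotics within case (i) obtained in \cite{Br}.

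\subsection{Conventions and notation}
Throughout, $M$ is a countably infinite $\omega$-categorical structure in a countable language (finite structures trivially fall under case (i)), and $\CC$ is a monster model of its theory. The letters $a,b,c$ denote single elements of the home sort, $\bar a,\bar b$ denote finite tuples of these, and $e$ denotes an element of $M^{\eq}$. Algebraic closure is taken in $\CC^{\eq}$, and $\equiv_C$ means equality of types over $C$. If $X$ is a class of a $\emptyset$-definable equivalence relation, then $[X]$ is the corresponding element of $M^{\eq}$. Logarithms are natural.

We use the Ryll-Nardzewski theorem and its usual consequences freely: $M$ is saturated, tuples of the same type lie in the same orbit, $\Aut(M)$-invariant relations are $\emptyset$-definable, and for each $e$ and $n$ only finitely many subsets of $M^n$ are $e$-definable.

\section{Forking and grids}

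This section shows that, in the absence of a grid, forking partitions $M$ into independent classes. We begin with the textbook properties of forking independence $\ind$ that we need; see \cite[Chapter 1]{Pil} or \cite[Chapters 7 and 8]{TZ}.

\begin{fact}\label{fact}
In a stable theory, the following hold for small sets and tuples in $\CC^{\eq}$.
\begin{enumerate}
\item The relation $A\ind_C B$ is invariant under automorphisms and symmetric in $A$ and $B$.
\item (Transitivity) $A\ind_C BD$ if and only if $A\ind_C B$ and $A\ind_{CB}D$.
\item (Extension) For all $A,B,C$ there is $A'\equiv_{\acl(C)}A$ with $A'\ind_C B$.
\item If $a\in\acl(C)$, then $a\ind_C B$ for all $B$. If $a\notin\acl(C)$, then $a\nind_C a$.
\item (Stationarity) If $\bar a\ind_C\bar b$, $\bar a'\ind_C\bar b'$, $\bar a\equiv_{\acl(C)}\bar a'$ and $\bar b\equiv_{\acl(C)}\bar b'$, then $\bar a\bar b\equiv_{\acl(C)}\bar a'\bar b'$.
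\end{enumerate}
\end{fact}

Stationarity requires working over $\acl(e)$, which may be infinite. The next standard observation shows that this does no harm.

\begin{lemma}\label{lem:orbits}
The group $\Aut(M/\acl(e))$ has finitely many orbits on $M$.
\end{lemma}
\begin{proof}
An $\acl(e)$-definable subset of $M^n$ has finitely many conjugates over $e$, so it is a union of classes of an $e$-definable equivalence relation with finitely many classes. There are finitely many such relations on $M^n$, and hence finitely many $\acl(e)$-definable subsets of $M^n$. The expansion of $M$ by predicates for all these sets, for all $n$, is therefore $\omega$-categorical. Its automorphism group is $\Aut(M/\acl(e))$.
\end{proof}

The following configuration is essentially the coding on tuples of \cite{BL}. We take the name from \cite{TW}.

\begin{definition}\label{def:grid}
A \emph{grid} in $M$ consists of a formula $\psi(\bar x,\bar y,z)$, tuples $\bar a_i,\bar b_j$ and elements $c_{ij}$ of $M$, for $i,j\in\omega$, such that
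\[
M\models\psi(\bar a_k,\bar b_l,c_{ij})\iff (k,l)=(i,j).
\]
\end{definition}

\begin{lemma}\label{lem:dich}
Let $M$ be stable with no grid. If $\bar a\ind_e\bar b$, then for every $c\in M$ either $\bar ac\ind_e\bar b$ or $\bar a\ind_e\bar bc$.
\end{lemma}
\begin{proof}
Suppose both conclusions fail. Using extension, choose $\bar a_0,\bar b_0,\bar a_1,\bar b_1,\dots$ in $\CC$, independent over $e$, with $\bar a_i\equiv_{\acl(e)}\bar a$ and $\bar b_j\equiv_{\acl(e)}\bar b$. Let $I$ be the set of all their entries. Stationarity gives $\bar a_i\bar b_j\equiv_e\bar a\bar b$, so by extension there are $c_{ij}$ with
\[
\bar a_i\bar b_jc_{ij}\equiv_e\bar a\bar bc\qquad\text{and}\qquad c_{ij}\ind_{e\bar a_i\bar b_j}I.
\]
If $k\neq i$, then for any $l$ we have $\bar a_k\ind_e\bar a_i\bar b_j\bar b_l$ and $\bar a_k\ind_{e\bar a_i\bar b_j\bar b_l}c_{ij}$. By transitivity $\bar a_k\ind_e\bar b_lc_{ij}$, whereas $\bar a\nind_e\bar bc$. Symmetrically, if $l\neq j$ then $\bar a_kc_{ij}\ind_e\bar b_l$, whereas $\bar ac\nind_e\bar b$. Thus $\bar a_k\bar b_lc_{ij}$ realizes $\tp(\bar a\bar bc/e)$ exactly when $(k,l)=(i,j)$.

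By $\omega$-categoricity, the realizations of this type are defined by a single formula with a finite tuple of parameters from $M$. Appending these parameters to every $\bar a_i$ gives a grid in $\CC$. A countable elementary submodel containing this grid is isomorphic to $M$, a contradiction.
\end{proof}

For $a,b\in M$, write $a\sim_e b$ if $a=b$ or $a\nind_e b$.

\begin{lemma}\label{lem:classes}
Let $M$ be stable with no grid. Then $\sim_e$ is an equivalence relation on $M$. If $A,B\subseteq M$ are finite, $A$ is contained in one $\sim_e$-class and $B$ is disjoint from that class, then $A\ind_e B$.
\end{lemma}
\begin{proof}
If $a\ind_e b$, then Lemma~\ref{lem:dich} shows that each $c$ is independent over $e$ from $a$ or from $b$. So $\sim_e$ is transitive, and it is clearly reflexive and symmetric.

Fix $a\in A$. We first get $a\ind_e B$ by adding the points of $B$ one at a time. If $a\ind_e B'$ and $b\in B$, Lemma~\ref{lem:dich} gives $a\ind_e B'b$ or $ab\ind_e B'$. In the second case $a\ind_{eb}B'$, and since $a\ind_e b$, we again have $a\ind_e B'b$.

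Now add the points of $A$ one at a time. Suppose $a\in A'\subseteq A$, $A'\ind_e B$ and $a'\in A\setminus A'$. Since $a\nind_e a'$, we cannot have $A'\ind_e Ba'$. So Lemma~\ref{lem:dich} gives $A'a'\ind_e B$.
\end{proof}

\section{Coloured trees}

We now iterate Lemma~\ref{lem:classes}. A tree of finite height will be presented by nested equivalence relations on its set of leaves.

\begin{definition}
A \emph{coloured tree} is a set equipped with a partition into finitely many unary predicates (the \emph{colours}) and with equivalence relations $E_0\supseteq E_1\supseteq\dots\supseteq E_d$, where $E_0$ has a single class and $E_d$ is equality.
\end{definition}

\begin{theorem}\label{thm:tree}
Let $M$ be stable with no grid. Then there is a coloured tree $N$ on the universe of $M$ such that tuples with the same quantifier-free type in $N$ have the same type in $M$. In particular, $M$ is a reduct of $N$.
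\end{theorem}
\begin{proof}
\emph{The equivalence relations.} Let $E_0=M^2$. Given a $\emptyset$-definable $E_k$, obtain $E_{k+1}$ by partitioning each $E_k$-class $X$ according to $\sim_{[X]}$. By Lemma~\ref{lem:classes} this is an equivalence relation. It is $\Aut(M)$-invariant, and so $\emptyset$-definable.

Every $E_k$-class $X$ with more than one point is properly split. Indeed, let $a\in X$. If $a\in\acl([X])$, then $a$ is independent over $[X]$ from every other point of $X$. Otherwise, extension and saturation give $a'\in X$ with $a'\ind_{[X]}a$, and $a'\neq a$ by Fact~\ref{fact}(iv). As $M$ has only finitely many $\emptyset$-definable binary relations, some $E_d$ is equality.

\emph{The colours.} Say that two tuples from a coloured subset of $M$ \emph{match} if corresponding entries have the same colour and corresponding pairs of entries satisfy the same relations $E_i$. We prove the following by downward induction on $k$.
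\begin{quote}
Each $E_k$-class $X$ has a colouring with finitely many colours under which matching tuples from $X$ have the same type over $\acl([X])$.
\end{quote}
The case $k=0$ is the first assertion of the theorem. The case $k=d$ is trivial, since $X$ is then a singleton.

Let $X$ be an $E_k$-class with $k<d$, and let $G=\Aut(M/\acl([X]))$. This group permutes the $E_{k+1}$-classes inside $X$, with finitely many orbits by Lemma~\ref{lem:orbits}. Choose a representative class from each orbit, and colour the representatives by the inductive hypothesis, using disjoint sets of colours. For each $E_{k+1}$-class $Y\subseteq X$, fix $g_Y\in G$ carrying $Y$ onto its representative, and give each $y\in Y$ the colour of $g_Y(y)$.

Let $\bar a$ and $\bar b$ be matching tuples from $X$. After reordering both in the same way, write $\bar a=\bar a_1\dots\bar a_s$ and $\bar b=\bar b_1\dots\bar b_s$, with the entries grouped by $E_{k+1}$-class. Fix $j$, and let $Y$ and $Y'$ be the classes containing $\bar a_j$ and $\bar b_j$. These tuples have the same colours, so $Y$ and $Y'$ have the same representative $Z$. Then $g_Y(\bar a_j)$ and $g_{Y'}(\bar b_j)$ are matching tuples from $Z$, and so have the same type over $\acl([Z])$. This set contains $\acl([X])$, because $[X]$ is definable from $[Z]$. Since $g_Y$ and $g_{Y'}$ fix $\acl([X])$ pointwise, we obtain
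\[
\bar a_j\equiv_{\acl([X])}\bar b_j.
\]
By Lemma~\ref{lem:classes}, we also have $\bar a_j\ind_{[X]}\bar a_1\dots\bar a_{j-1}$ and $\bar b_j\ind_{[X]}\bar b_1\dots\bar b_{j-1}$. Applying stationarity for $j=2,\dots,s$ gives $\bar a\equiv_{\acl([X])}\bar b$, completing the induction.

Finally, $N$ has finitely many quantifier-free types in each arity, so every relation of $M$ is quantifier-free definable in $N$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:treestable}
Every coloured tree is stable.
\end{lemma}
\begin{proof}
Work in a monster model of its theory, and let $A$ be a nonempty set of size at most $2^{\aleph_0}$. For $b\notin A$, let $k<d$ be greatest such that the $E_k$-class $X$ of $b$ meets $A$. There are at most $2^{\aleph_0}$ possibilities for $(k,X,\tp(b/\emptyset))$, so it suffices to show that this triple determines $\tp(b/A)$.

Let $b'$ give the same triple, and let $\sigma$ be an automorphism with $\sigma(b)=b'$. The $E_{k+1}$-classes $Y$ of $b$ and $Y'=\sigma(Y)$ of $b'$ lie in $X$ and miss $A$. Take the map that is $\sigma$ on $Y$, is $\sigma^{-1}$ on $Y'$ if $Y'\neq Y$, and is the identity elsewhere. It keeps each point in its own $E_k$-class and permutes the $E_{k+1}$-classes by isomorphisms, so it is an automorphism. It fixes $A$ pointwise and sends $b$ to $b'$.
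\end{proof}

\section{The gap in growth rates}

Two counts, one for trees and one for grids, now give Theorem~\ref{thm:intro}.

\begin{lemma}\label{lem:treecount}
The number of isomorphism types of $n$-element substructures of a coloured tree is slower than exponential.
\end{lemma}
\begin{proof}
Let $t_k(n)$ be the number of isomorphism types of $n$-element substructures contained in a single $E_k$-class. Fix $0<x<1$ and put $T_k=\sum_{n\geq1}t_k(n)x^n$. The sum $T_d$ is finite, as there are finitely many colours. A subset of an $E_k$-class is determined up to isomorphism by the multiset of isomorphism types of its $E_{k+1}$-classes. Since $-\log(1-x^n)\leq x^n/(1-x)$, this gives
\[
1+T_k\leq\prod_{n\geq1}(1-x^n)^{-t_{k+1}(n)}\leq\exp\left(\frac{T_{k+1}}{1-x}\right).
\]
Hence $T_0$ is finite, and so $t_0(n)<x^{-n}$ for all large $n$.
\end{proof}

\begin{lemma}\label{lem:grid}
If $M$ has a grid, then $M$ is not monadically stable, and there is $\delta>0$ such that $f_M(n)\geq(\delta n/(\log n)^2)^n$ for all large $n$.
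\end{lemma}
\begin{proof}
Add a predicate for $D=\{c_{ij}:i<j\}$. The formula $\exists z\,(D(z)\wedge\psi(\bar x,\bar y,z))$ holds of $(\bar a_i,\bar b_j)$ exactly when $i<j$, so this expansion is unstable.

Let $r=|\bar x|+|\bar y|$, let $n$ be large, and put $m=\lfloor n/\log n\rfloor$. Let $P$ be the set of entries of the $\bar a_i$ and $\bar b_i$ with $i<m$, so that $|P|\leq rm<n$. The $m^2$ elements $c_{ij}$ with $i,j<m$ have distinct types over $P$. Extend a fixed enumeration of $P$ to an injective $n$-tuple by appending $n-|P|$ of these elements. There are at least $m^2-n$ choices at each step, and different sequences of choices give tuples in different orbits. Each orbit of $n$-sets accounts for at most $n!$ orbits of injective $n$-tuples, so
\[
f_M(n)\geq\frac{(m^2-n)^{n-rm}}{n!}.
\]
For large $n$ we have $m^2-n\geq n^2/(2(\log n)^2)$ and $(m^2-n)^{rm}\leq n^{2rm}\leq\exp(2rn)$. As $n!\leq n^n$, we may take $\delta=\frac12\exp(-2r)$.
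\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be stable and $\omega$-categorical.
\begin{enumerate}
\item If $M$ has no grid, then $M$ is monadically stable and $f_M(n)$ is slower than exponential.
\item If $M$ has a grid, then $M$ is not monadically stable, and for every $0<\lambda<1$ we have $f_M(n)>\lfloor\lambda n\rfloor!$ for all large $n$.
\end{enumerate}
In particular, Theorem~\ref{thm:intro} holds.
\end{theorem}
\begin{proof}
(i) Let $N$ be the coloured tree from Theorem~\ref{thm:tree}. Finite sets that are isomorphic as substructures of $N$ lie in the same $\Aut(M)$-orbit. So $f_M(n)$ is slower than exponential by Lemma~\ref{lem:treecount}.

Let $M'$ be an expansion of a model of $\Th(M)$ by unary predicates. Stability is checked one formula at a time, so we may assume there are finitely many new predicates. By the L\"owenheim--Skolem theorem and $\omega$-categoricity, we may then assume that $M'$ is an expansion of $M$ itself. Refining the colours of $N$ by the new predicates gives a coloured tree of which $M'$ is a reduct. So $M'$ is stable by Lemma~\ref{lem:treestable}.

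(ii) This follows from Lemma~\ref{lem:grid}, since $\lfloor\lambda n\rfloor!\leq n^{\lambda n}$.
\end{proof}

\begin{remark}
The lower bound $n^{(1-o(1))n}$ in case (ii), which also follows from \cite[\S 3.2]{BBH}, has the best possible exponent. Consider $\omega\times\omega$ with the relations of lying in the same row and lying in the same column. This structure is interpretable in a pure set, so it is stable and $\omega$-categorical. It has the grid $a_i=(i,0)$, $b_j=(0,j)$, $c_{ij}=(i,j)$. If an $n$-set is listed row by row, its orbit is determined by the sizes of its rows and a column label in $\{1,\dots,n\}$ for each point. So the growth rate is at most $2^nn^n$.
\end{remark}

\section{Questions}

Braunfeld conjectured in \cite{Br} that an $\omega$-categorical structure has at most exponential growth rate if and only if it is monadically NIP. The forward implication is proved in \cite{BL}. The conclusion of Lemma~\ref{lem:dich} holds for forking in every monadically NIP theory \cite{Ch}, but Theorem~\ref{thm:tree} also relies on symmetry, stationarity and extension over a single imaginary. Extension is a real obstacle, since \cite{Ch} gives an $\omega$-categorical monadically NIP theory in which no finite set is an extension base.

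\begin{question}
Is there an analogue of Theorem~\ref{thm:tree}, using ordered trees of unbounded height, that gives an exponential bound on $f_M(n)$ whenever $M$ is $\omega$-categorical and monadically NIP?
\end{question}

\end{document}
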